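\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\wt}{\widetilde}
\newcommand{\defin}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Deformations of symplectic foliations]{Deformations of symplectic foliations and Novikov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

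\begin{document}

\begin{abstract}
On a closed $3$-manifold, the connected components of the space of foliations are classified by plane fields. We show that the analogous $h$-principle for symplectic foliations of codimension one, that is, for Poisson structures of corank one, fails on closed manifolds of higher dimension. For every closed oriented $3$-manifold $W$, a single homotopy class of almost contact structures on $W\times\S^2$ contains infinitely many components of the space of symplectic foliations. Every foliation in these components has a closed leaf.

The main tool is a foliated version of McDuff's theorem on ruled surfaces. If a symplectic foliation of a closed spin $5$-manifold contains one symplectic sphere with trivial normal bundle, then either its leaves are copies of $\S^2\times\S^2$, or it is pulled back from a foliated $3$-manifold by a sphere bundle. In particular it obeys Novikov's theorem. The proof propagates holomorphic spheres through the leaves, and does not require the leafwise form to have a closed extension.

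In every dimension $4k+1\geq 9$, we also find infinitely many components in one almost contact class that are all represented by the same smooth foliation.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Thurston \cite{Thu}, every hyperplane field on a closed manifold is homotopic to a foliation. One may ask whether the hyperplane field also determines the foliation up to deformation, and how the answer changes when the leaves have to carry a geometric structure. We study this question for symplectic structures.

Throughout, manifolds are connected and oriented, and foliations are $C^\infty$, oriented and of codimension one. Spaces of geometric structures carry the $C^\infty$-topology.

\subsection{Foliations in dimension 3}

In dimension~$3$ the plane field is the only invariant.

\begin{theorem}[Wood \cite{Woo}, Eynard-Bontemps \cite{EB}]\label{thm:EB}
On a closed $3$-manifold, the inclusion of the space of foliations into the space of oriented plane fields induces a bijection on connected components.
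\end{theorem}

Rigidity appears when one restricts to \defin{taut} foliations, those in which every leaf meets a closed transversal. Two taut foliations with homotopic plane fields need not be homotopic through taut foliations \cite{Bow,Vog}, and tautness constrains the ambient manifold.

\begin{theorem}[Novikov \cite{Nov}]\label{thm:novikov}
Let $\cG$ be a foliation on a closed $3$-manifold $W$.
\begin{enumerate}
\item If $\pi_1(W)$ is finite, then $\cG$ has a torus leaf.
\item If $\cG$ is taut, then its leaves are $\pi_1$-injective and its closed transversals have infinite order in $\pi_1(W)$.
\end{enumerate}
\end{theorem}

\subsection{Symplectic foliations}

A \defin{symplectic foliation} on $M^{2n+1}$ is a foliation $\cF$ together with a smooth leafwise symplectic form $\omega$, or equivalently a Poisson structure of corank one. It is \defin{strong} if $\omega$ extends to a closed form on $M$. We write $\SF(M)$ for the space of all symplectic foliations on $M$. The formal counterpart of a symplectic foliation is an \defin{almost contact structure}, namely a hyperplane field with a non-degenerate $2$-form.

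Leafwise area forms make up a convex set. Theorem~\ref{thm:EB} therefore says that in dimension~$3$ the components of $\SF(M)$ are classified by the formal data.

\begin{question*}
Let $M$ be closed and of dimension at least $5$. Do two symplectic foliations with homotopic almost contact structures lie in the same component of $\SF(M)$?
\end{question*}

On open manifolds, Fernandes and Frejlich \cite{FF} proved that every foliation with a leafwise non-degenerate $2$-form can be deformed to a symplectic foliation, and they asked when regular Poisson structures are classified up to homotopy by their formal data. On closed manifolds there are infinite families of symplectic foliations, for instance on $\S^3\times\S^2$ \cite{GT}, but to our knowledge the question above was open. The difficulty is that a deformation can change the leaves completely. Closed leaves appear and disappear, and symplectic areas can become infinite, so an invariant of the leaves is not an invariant of the deformation class.

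Our main result answers the question in the negative.

\begin{theorem}\label{thm:main}
Let $W$ be any closed $3$-manifold, and let $M=W\times\S^2$. There is an infinite sequence of symplectic foliations $(\cF_k,\omega_k)$ on $M$ with the following properties.
\begin{enumerate}
\item Their almost contact structures are all homotopic.
\item They lie in pairwise distinct connected components of $\SF(M)$, and no diffeomorphism of $M$ carries one of these components to another.
\item Every symplectic foliation in any of these components is non-taut, and has a closed leaf that is an $\S^2$-bundle over the torus.
\end{enumerate}
\end{theorem}

The examples are products $\cG_k\times\S^2$. The $3$-dimensional invariant of the plane field $T\cG_k$ (for $W=\S^3$, its Hopf invariant) is forgotten by the almost contact structure. We show that the symplectic foliation remembers it.

\subsection{Ruled foliations and Novikov's theorem}

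Smooth foliations of dimension at least $3$ obey no compact leaf theorem \cite{Mei}. Meigniez raised the question of whether a leafwise symplectic form restores some version of it, see \cite[Section~7.2]{Mit}. Venugopalan \cite{Ven} showed that the second part of Theorem~\ref{thm:novikov} can fail even for strong symplectic foliations. Item~(3) of Theorem~\ref{thm:main} gives a positive answer on whole components of $\SF(M)$. It comes from a structure theorem.

A \defin{ruling} of a symplectic foliation on a closed $5$-manifold $M$ is a smooth $\S^2$-bundle $\pi\colon M\to W$ whose fibers are symplectic surfaces contained in leaves. The foliation is then the pullback of a foliation $\cG$ on $W$, which we call the \defin{base foliation}.

\begin{theorem}\label{thm:structure}
Let $(\cF,\omega)$ be a symplectic foliation on a closed $5$-manifold $M$ whose universal cover is spin. Suppose that some leaf contains an embedded symplectic sphere $S$ with trivial normal bundle. Then one of the following holds:
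\begin{enumerate}
\item the leaves of $\cF$ are the fibers of an $\S^2\times\S^2$-bundle over the circle;
\item $(\cF,\omega)$ has a ruling with $S$ as a fiber, and no leaf of the base foliation is a sphere.
\end{enumerate}
\end{theorem}

The spin condition serves to exclude exceptional spheres. We do not treat blow-ups here.

\begin{corollary}\label{cor:novikov}
Let $(M,\cF,\omega)$ be as in Theorem~\ref{thm:structure}.
\begin{enumerate}
\item If $\pi_1(M)$ is finite, then $\cF$ has a closed leaf that is an $\S^2$-bundle over the torus.
\item If $\cF$ is taut, then its leaves are $\pi_1$-injective and its closed transversals have infinite order in $\pi_1(M)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Corollary~\ref{cor:novikov} is incompatible with \cite[Proposition~7]{GNT}, according to which a closed leaf accumulated from both sides can be opened by a modification in a small neighborhood. For the product of the Reeb foliation of $\S^3$ with $\S^2$, this would produce a foliation with a sphere as above and without closed leaves. The problem appears to lie in the hole-filling lemma used there. The transverse vector field in its proof would make the filled hole a foliated interval bundle, forcing the holonomy around $\partial\D^2$ to be trivial. This does not concern the holomorphic part of \cite{GNT}, which is the only part we use.
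\end{remark}

\subsection{Examples in higher dimensions}

We do not know whether the $\cF_k$ in Theorem~\ref{thm:main} are homotopic as smooth foliations. In higher dimensions we can give examples in which the smooth foliation does not change at all.

\begin{theorem}\label{thm:high}
Let $n\geq4$ be even, and let $X\subset\CP^{n+1}$ be a smooth cubic hypersurface. The foliation of $\S^1\times X$ by the slices $\{t\}\times X$ carries infinitely many leafwise symplectic forms that are homotopic through leafwise non-degenerate forms, but lie in pairwise distinct connected components of $\SF(\S^1\times X)$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:high} answer the question in every dimension $4k+1\geq5$. The dimensions $4k+3\geq7$ are not covered.

\subsection{Holomorphic techniques and the proof of the main theorem}

We start from the principle behind the theorem of Gironella, Niederkr\"uger and Toussaint on Lagrangian vanishing cycles \cite{GNT}, which they credit to Presas. A family of leafwise holomorphic curves can be continued from leaf to leaf for as long as Stokes' theorem controls its energy. In \cite{GNT} the control comes from a closed extension of $\omega$, and the family that is continued is a Bishop family of discs. We continue a family of spheres, first across the leaves of one foliation and then across a deformation.

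No closed extension is available to us, since the foliations in Theorem~\ref{thm:main} are not even taut. Two observations replace it. First, Stokes' theorem still shows that the energy is a first integral of the foliation. If it were unbounded, its regular level sets would be closed leaves of unbounded volume, and these do not exist in codimension one. Second, a non-taut foliation has a closed leaf whose volume is bounded uniformly under small perturbations of a transverse vector field and of the leaves. This leaf carries a sphere of bounded energy into any limit foliation, and from there the sphere spreads again to all of $M$.

Within a single leaf, our argument is that of Gromov and McDuff \cite{Gro,McD}. The closest earlier work is Alboresi's thesis \cite{Alb}, which develops the theory of leafwise holomorphic spheres and classifies the \emph{compact} leaves of a $5$-dimensional symplectic foliation containing a sphere with trivial normal bundle. Theorem~\ref{thm:structure} determines the whole foliation. Holomorphic curves were also used to classify foliated fillings by Presas and Venugopalan \cite{PV}, to study symplectic pairs by Bande and Ghiggini \cite{BG}, and to prove Reeb stability for confoliations by Gironella and Yu \cite{GY}. The persistence of a ruling under small perturbations is a holomorphic counterpart of the stability theorem of Langevin and Rosenberg \cite{LR}. Mapping tori like those in Theorem~\ref{thm:high} appear in \cite{GNT}. What we add is that they cannot be deformed out of the class of fibrations; they are then distinguished by a result of Tonkonog \cite{Ton}.

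\section{Ruled symplectic foliations}

We fix a Riemannian metric on the closed manifold $M$. In Sections~2--5 the dimension of $M$ is $5$, but Lemmas~\ref{lem:finite}, \ref{lem:haefliger} and~\ref{lem:chart} hold in all dimensions.

\subsection{Triples and their spheres}

A \defin{triple} $\tau=(\cF,\omega,J)$ consists of a symplectic foliation and an $\omega$-tame complex structure $J$ on $T\cF$. A \defin{sphere} of $\tau$ is a non-constant $J$-holomorphic map $u\colon\S^2\to M$ tangent to $\cF$. Its \defin{energy} is $\int u^*\omega>0$, and we write $c_1(u)$ for the first Chern number of $u^*T\cF$. A \defin{square-zero sphere} is the image of an embedded sphere whose normal bundle in its leaf is trivial, or equivalently of an embedded sphere with $c_1=2$.

We call $\tau$ \defin{ruled} if $(\cF,\omega)$ has a ruling with $J$-holomorphic fibers. The base $W$ of a ruling and its foliation $\cG$ are oriented by the orientations of $M$, of $\cF$ and of the fibers.

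\begin{definition}
A triple is \defin{admissible} if
\begin{enumerate}
\item[(A1)] every sphere has $c_1\geq2$, and
\item[(A2)] no leaf has compact universal cover.
\end{enumerate}
\end{definition}

We will use two standard facts about an almost complex $4$-manifold, compact or not \cite[Section~2.6]{MS}. Two simple holomorphic spheres with different images have non-negative intersection number, which vanishes only if they are disjoint (\emph{positivity}). A simple holomorphic sphere with $c_1=2$ is embedded if and only if its self-intersection number is zero (\emph{adjunction}).

\begin{lemma}\label{lem:ruled}
Suppose that $(\cF,\omega)$ has a ruling whose base foliation has no spherical leaf.
\begin{enumerate}
\item Every smooth map from $\S^2$ to a leaf with positive $\omega$-area has $c_1\geq2$, and $(\cF,\omega,J)$ is admissible for every tame $J$.
\item If the fibers are $J$-holomorphic, then every sphere with $c_1=2$ parametrizes a fiber. In particular, the ruling of the triple is unique.
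\end{enumerate}
\end{lemma}

\begin{proof}
Each leaf is an $\S^2$-bundle over an aspherical surface. Its universal cover is therefore $\R^2\times\S^2$, and its $\pi_2$ is generated by the fiber, which has positive area and $c_1=2$. This proves (1). A sphere with $c_1=2$ is simple by (1), and it is homotopic to a fiber. It thus has intersection number zero with the fiber through any of its points, and coincides with that fiber by positivity.
\end{proof}

\subsection{Closed leaves}

We record two classical properties of closed leaves.

\begin{lemma}\label{lem:finite}
Let $\cF_i\to\cF$, and let $L_i$ be closed leaves of $\cF_i$ of bounded volume. After passing to a subsequence, there are a closed manifold $Y$ and diffeomorphisms $\psi_i\colon Y\to L_i$ that converge in $C^1(Y,M)$ to a covering of a leaf of $\cF$.
\end{lemma}

\begin{proof}
The leaves of the $\cF_i$ are locally graphs over balls of a uniform radius, with uniform bounds on all derivatives. They thus have uniformly bounded geometry, and the $L_i$ have bounded diameter. The Cheeger--Gromov compactness theorem \cite{Pet} gives $Y$ and diffeomorphisms $\psi_i$ such that the pulled-back metrics converge. The $\psi_i$ are isometric immersions for these metrics, with bounded second fundamental forms. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1$ to an immersion tangent to $\cF$. Since $Y$ is closed, the limit covers a leaf.
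\end{proof}

\begin{lemma}\label{lem:haefliger}
The closed leaves of a fixed foliation on $M$ have bounded volume.
\end{lemma}

\begin{proof}
By Haefliger's theorem \cite[Theorem~6.1.1]{CC}, the union of the closed leaves is compact. It is therefore enough to bound the volume of the closed leaves passing near a point of a given closed leaf $L$.

The holonomy maps of finitely many generators of $\pi_1(L)$ are increasing local diffeomorphisms of a transversal, and they fix $0$. A point close to $0$ that is moved by one of them has an infinite orbit, under that map or its inverse, between itself and $0$. Its leaf is then not closed. Hence a closed leaf passing close to $L$ is fixed by all the generators. It is a $C^1$-small graph over $L$, and its volume is close to that of $L$.
\end{proof}

\section{Analytical foundations}

\subsection{Product charts along a leaf}

The following is Reeb stability with the foliation as a parameter. For a fixed foliation, charts of this kind are the basis of the analysis in \cite{GNT}.

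\begin{lemma}\label{lem:chart}
Let $L$ be a leaf of $\cF$, let $p\colon\wt L\to L\subset M$ be its universal cover, and let $K\subset\wt L$ be a compact connected domain. There is an $\epsilon>0$ such that every foliation $\cF'$ close to $\cF$ admits a local diffeomorphism
\[
\Phi_{\cF'}\colon K\times(-\epsilon,\epsilon)\to M
\]
mapping each slice $K\times\{t\}$ into a leaf of $\cF'$. It depends continuously on $\cF'$, and $\Phi_\cF(\cdot,0)=p$.

Moreover, let $\cF_i\to\cF$, and let $u_i\colon\S^2\to M$ be maps tangent to $\cF_i$ that converge smoothly to $p\circ\wt u$, where $\wt u$ takes values in the interior of $K$. Then for large $i$ we have $u_i=\Phi_{\cF_i}(v_i,t_i)$, with maps $v_i\to\wt u$ and constants $t_i\to0$.
\end{lemma}

\begin{proof}
Let $\varphi^t$ be the flow of a vector field $Z$ transverse to $\cF$, and pull back $\cF'$ by the local diffeomorphism
\[
\wt L\times\R\to M,\qquad (y,t)\mapsto\varphi^t(p(y)).
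\]
The result is transverse to the lines $\{y\}\times\R$, and so defines a flat connection. For $\cF'=\cF$, the zero section is horizontal.

Fix a base point in $K$, finitely many loops generating $\pi_1(K)$, and null-homotopies of these loops in $\wt L$. Let $\cF'$ be close to $\cF$, and start at a small height $t$. Horizontal lifts then exist along all paths of $K$ up to a fixed length, and along the chosen null-homotopies. The leaf at height $t$ therefore contains a graph over $K$. These graphs define $\Phi_{\cF'}$, and continuity follows from the dependence of solutions of ordinary differential equations on parameters.

For the last statement, $u_i$ lifts through the local diffeomorphism $\Phi_{\cF_i}$ to a map close to $(\wt u,0)$. The lift is tangent to the slices, so its second component is constant.
\end{proof}

\subsection{Transversality}

We recall automatic transversality in dimension~$4$ \cite{Gro,HLS,Wen}. At an embedded holomorphic sphere with trivial normal bundle, the normal linearized Cauchy--Riemann operator is surjective. Its kernel is $2$-dimensional, and the non-zero elements of the kernel vanish nowhere. Consequently the nearby holomorphic spheres form a smooth $2$-parameter family that fibers a neighborhood of the given one.

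\begin{lemma}\label{lem:local}
Let $S$ be a square-zero sphere of $\tau$. For every triple $\tau'$ close to $\tau$ there is an embedding $F_{\tau'}\colon\S^2\times\D^3\to M$ whose slices $F_{\tau'}(\S^2\times\{w\})$ are square-zero spheres of $\tau'$. It depends $C^1$-continuously on $\tau'$, and $F_\tau(\S^2\times\{0\})=S$. Every sphere of $\tau'$ that is sufficiently $C^1$-close to $S$ is one of the slices.
\end{lemma}

\begin{proof}
A tubular neighborhood $K\cong\S^2\times\D^2$ of $S$ in its leaf is simply connected, so Lemma~\ref{lem:chart} applies to it. For small $\epsilon$, the maps $\Phi_{\cF'}$ are embeddings. In this chart, $J'$ becomes a family of almost complex structures $J'_t$ on $K$, all close to $J|_K$. By automatic transversality, the implicit function theorem applies with $t$ and $\tau'$ as parameters. It gives, for each $t$, a $2$-parameter family of $J'_t$-spheres fibering a neighborhood of $S$ in $K$, together with the stated uniqueness and continuity.
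\end{proof}

The next lemma is used only for Theorem~\ref{thm:structure}. It is due to Alboresi \cite{Alb}; see also \cite[Remark~13]{GNT}.

\begin{lemma}\label{lem:generic}
For a given $(\cF,\omega)$ and a dense set of tame $J$, every sphere has $c_1\geq1$.
\end{lemma}

\begin{proof}
In a chart from Lemma~\ref{lem:chart}, leafwise spheres are the holomorphic spheres of a $1$-parameter family of almost complex structures on a $4$-manifold. Countably many such charts account for all leafwise spheres. Leaves are injectively immersed, so a simple sphere has injective points also as a map to $M$. Perturbations of $J$ on $M$ therefore suffice for the usual transversality argument \cite[Sections~3.1--3.2]{MS}. For generic $J$, the simple spheres modulo reparametrization thus form a manifold of local dimension
\[
(4+2c_1)+1-6=2c_1-1.
\]
Hence $c_1\geq1$ for simple spheres, and so also for their multiple covers.
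\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let $\tau_i\to\tau$, where $\tau$ satisfies {\rm(A1)}. Let $u_i$ be spheres of $\tau_i$ with $c_1(u_i)=2$ and bounded energy. After reparametrization, a subsequence converges smoothly to a simple sphere $u$ of $\tau$ with $c_1(u)=2$. If the $u_i$ are embeddings, then the lifts of $u$ to the universal cover of its leaf are embeddings.
\end{lemma}

\begin{proof}
Choose $Z$ transverse to $\cF$. Extend $J_i$ and $J$ to almost complex structures on $M\times\S^1$ by sending $Z$ to the unit vector field of the circle. The $u_i$ are then holomorphic spheres of bounded Riemannian area in a closed almost complex manifold. Gromov compactness holds under this assumption alone \cite{Gro,IS}, so a subsequence converges to a stable map in the same homology class.

The non-constant components of the limit are tangent to $\cF$. They are thus spheres of $\tau$, and their Chern numbers add up to $2$. By (A1) there is only one such component $u$, and it is simple. By stability there are no constant components, so the convergence is smooth.

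Let $\wt u$ be a lift of $u$, and write $u_i=\Phi_{\cF_i}(v_i,t_i)$ as in Lemma~\ref{lem:chart}. If $u_i$ is an embedding, then $v_i$ is an embedding with trivial normal bundle. Since $v_i$ is homotopic to $\wt u$, the simple sphere $\wt u$ has self-intersection number zero. It is embedded by adjunction.
\end{proof}

The lemma does not yet say that $u$ itself is embedded, because two sheets of $u_i$ could lie on different plaques that merge in the limit. This will be excluded by Lemma~\ref{lem:leaf}.

\section{Moduli space of spheres: topological properties}

\subsection{Spheres in a single leaf}

\begin{lemma}\label{lem:leaf}
Let $\tau$ be admissible, and let $u$ be a sphere with $c_1(u)=2$ in a leaf $L$. Suppose that $u$ lifts to an embedding $\wt u$ into $\wt L$. Then $L$ is an $\S^2$-bundle over an aspherical surface. The fibers are exactly the square-zero spheres in $L$, and $u$ parametrizes one of them.
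\end{lemma}

\begin{proof}
Consider the embedded holomorphic spheres in $\wt L$ that are homologous to $\wt u$. They are pairwise disjoint by positivity, and their union is open by automatic transversality.

The union is also closed. Let $\wt u_i$ be such spheres, with $\wt u_i(z_i)\to y\in\wt L$. They all have the same energy. By Lemma~\ref{lem:compact}, we may assume that $p\circ\wt u_i$ converges to a simple sphere $u'$ and that $z_i\to z$. Since $u'(z)=p(y)$, the sphere $u'$ lies in $L$ and has a lift $\wt u'$ with $\wt u'(z)=y$. Write $p\circ\wt u_i=\Phi_\cF(v_i,t_i)$ as in Lemma~\ref{lem:chart}. The points $(v_i(z_i),t_i)$ and $(\wt u_i(z_i),0)$ both tend to $(y,0)$ and have the same image under the local diffeomorphism $\Phi_\cF$. They therefore coincide for large $i$. Hence $t_i=0$ and $\wt u_i=v_i\to\wt u'$. So $\wt u'$ is homologous to $\wt u$, and it is embedded by adjunction.

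It follows that these spheres are the fibers of a smooth bundle $\wt L\to\wt B$. The surface $\wt B$ is simply connected, and it is non-compact by (A2), so it is a plane. In particular $H_2(\wt L;\Z)$ is generated by the fiber.

Deck transformations preserve $J$ and $\omega$. They thus fix the generator of positive area and permute the fibers. A non-trivial deck transformation cannot preserve a fiber, because every holomorphic automorphism of $\S^2$ has a fixed point. The action of $\pi_1(L)$ on $\wt B$ is therefore free, and it is proper because the fibers are compact. So the bundle descends to $L\to\wt B/\pi_1(L)$. Every square-zero sphere in $L$ is a fiber by the argument of Lemma~\ref{lem:ruled}.
\end{proof}

Combining Lemmas~\ref{lem:compact} and~\ref{lem:leaf} gives the following.

\begin{corollary}\label{cor:limit}
Let $\tau_i\to\tau$ with $\tau$ admissible. Every sequence of square-zero spheres of $\tau_i$ with bounded energy has a subsequence converging to a square-zero sphere of $\tau$.
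\end{corollary}

\subsection{A priori energy bounds}

Let $\Omega$ be a $2$-form on $M$ extending $\omega$. For a path of spheres $U\colon[0,1]\times\S^2\to M$, Stokes' theorem shows that the energies of its two ends differ by $\int U^*d\Omega$. If $d\Omega=0$, the energy is constant; this is the bound used in \cite{GNT}. For a general symplectic foliation, the integral still vanishes when the path stays in one leaf. The following lemma turns this weaker information into a bound.

\begin{lemma}\label{lem:energy}
Let $\tau_i\to\tau$, and let $L_i$ be closed leaves of $\cF_i$ of bounded volume. Suppose that each $L_i$ is a bundle of square-zero spheres over an aspherical surface. Then the energies of these spheres are bounded independently of $i$.
\end{lemma}

\begin{proof}
Otherwise, pass to a subsequence along which the energies tend to infinity, and take $\psi_i\colon Y\to L_i$ as in Lemma~\ref{lem:finite}. The group $\pi_2(Y)$ is infinite cyclic. Let $f\colon\S^2\to Y$ be a smooth generator. Up to orientation, $\psi_i\circ f$ is homotopic in $L_i$ to a fiber. The energy of the fibers is thus $|\int(\psi_i\circ f)^*\omega_i|$, and this sequence converges.
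\end{proof}

\begin{proposition}\label{prop:spread}
Let $\tau$ be an admissible triple with at least one square-zero sphere. Then the square-zero spheres of $\tau$ are the fibers of a ruling, and no leaf of the base foliation is a sphere.
\end{proposition}

\begin{proof}
Let $O\subset M$ be the union of all square-zero spheres. By Lemma~\ref{lem:leaf}, $O$ is a union of leaves, and each of its points lies on exactly one such sphere. By Lemma~\ref{lem:local}, $O$ is open and the spheres form a smooth, locally trivial fibration of $O$. The energy of the sphere through a point defines a smooth function
\[
a\colon O\to(0,\infty).
\]
It is constant on leaves by Stokes' theorem, and its sublevel sets $\{a\leq c\}$ are compact by Corollary~\ref{cor:limit}.

Suppose that a component $O_0$ of $O$ is not all of $M$. Then $O_0$ is not compact, so $a$ is unbounded on $O_0$. Being connected, $O_0$ meets every sufficiently high level set. By Sard's theorem, we can choose regular values $c_i\to\infty$ that are attained. The level set $a^{-1}(c_i)$ is a closed hypersurface and a union of leaves, so its components are closed leaves. We obtain closed leaves $L_i$, fibered over aspherical surfaces by spheres of energy $c_i$. Their volumes are bounded by Lemma~\ref{lem:haefliger}. This contradicts Lemma~\ref{lem:energy}, applied to the constant sequence $\tau_i=\tau$.

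Hence $O=M$, and the square-zero spheres form a ruling. The leaves of the base foliation are aspherical by Lemma~\ref{lem:leaf}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure} and Corollary~\ref{cor:novikov}}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose first that some leaf has compact universal cover. By Reeb's global stability theorem \cite[Theorem~6.1.5]{CC}, $\cF$ is a fibration over the circle whose fiber has finite fundamental group. By McDuff's theorem \cite{McD}, the fiber containing $S$ is a blow-up of an $\S^2$-bundle over a closed surface, and this surface must be $\S^2$. The fiber is then simply connected. It lifts to the universal cover of $M$ and is therefore spin, so it is $\S^2\times\S^2$.

We may thus assume (A2). Choose a tame $J_0$ for which $S$ is holomorphic, and a $J$ close to $J_0$ as in Lemma~\ref{lem:generic}. By Lemma~\ref{lem:local}, $(\cF,\omega,J)$ has a square-zero sphere. The class $c_1(T\cF)$ reduces to $w_2(M)$ modulo~$2$, so it is even on spheres. Hence (A1) holds, and Proposition~\ref{prop:spread} provides a ruling whose base foliation has no spherical leaf.

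By Lemma~\ref{lem:ruled}, the triple $(\cF,\omega,J_0)$ is then admissible as well. Applying Proposition~\ref{prop:spread} to it gives a ruling with $S$ as a fiber.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:novikov}]
In case (1) of Theorem~\ref{thm:structure}, $\pi_1(M)$ is infinite cyclic, the leaves are simply connected, and closed transversals wind around the circle. Both statements hold.

In case (2), the ruling induces isomorphisms between the fundamental groups of $M$ and $W$, and between those of corresponding leaves. It also maps closed transversals to closed transversals, so $\cG$ is taut if $\cF$ is. Both statements follow from Theorem~\ref{thm:novikov}.
\end{proof}

\section{Deformations of ruled foliations}

\subsection{Small perturbations}

\begin{lemma}\label{lem:open}
Let $\tau$ be ruled, with base $(W,\cG)$. Then every triple $\tau'$ close to $\tau$ is ruled, with base $(W,\cG')$, where $T\cG'$ is homotopic to $T\cG$.
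\end{lemma}

\begin{proof}
The ruling $\pi\colon M\to W$ has a section $\sigma$. Indeed, the only obstruction is the Euler class in $H^3(W;\Z)\cong\Z$, and the Euler class of an $\S^2$-bundle is $2$-torsion.

Cover $M$ by the interiors of finitely many of the families given by Lemma~\ref{lem:local}. The submanifold $\sigma(W)$ is transverse to the fibers of $\pi$, so it meets each nearby sphere in one point. For $\tau'$ close to $\tau$ and each $w\in W$, there is therefore a unique square-zero sphere $S'_w$ of $\tau'$ that passes through $\sigma(w)$ and is $C^1$-close to $\pi^{-1}(w)$. It depends smoothly on $w$.

Write $S'_w$ as a graph over $\pi^{-1}(w)$, using the normal exponential map. This defines a smooth map $\Psi\colon M\to M$ that sends $\pi^{-1}(w)$ onto $S'_w$ and fixes $\sigma(W)$ pointwise. As $\tau'\to\tau$, the map $\Psi$ tends to the identity in $C^1$, so it is a diffeomorphism. Then $\pi\circ\Psi^{-1}$ is a ruling of $\tau'$ with section $\sigma$. Its base foliation is $\cG'=\sigma^*\cF'$, which is close to $\cG=\sigma^*\cF$.
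\end{proof}

\subsection{Limits}

We use the following facts about a closed $3$-manifold $W$.
\begin{itemize}
\item An oriented plane field $\xi$ with torsion Euler class has a homotopy invariant $\theta(\xi)\in\mathbb{Q}$, defined by Gompf \cite[Section~4]{Gom}. It is preserved by orientation-preserving diffeomorphisms, and it changes sign when the orientation of $W$ is reversed. By modifying $\xi$ inside a ball, one can change $\theta(\xi)$ by any multiple of~$4$.
\item Only finitely many homotopy classes of plane fields on $W$ contain a taut foliation, by Kronheimer and Mrowka \cite{KM}.
\item A leaf that meets no closed transversal is a torus \cite{Nov,Goo}.
\end{itemize}

For $\theta_0\in\mathbb{Q}$, let $\cR(W,\theta_0)$ be the set of ruled triples on $M$ whose base is diffeomorphic to $W$, preserving orientation, and whose base foliation $\cG$ has torsion Euler class and satisfies $\theta(T\cG)=\theta_0$.

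\begin{proposition}\label{prop:clopen}
Suppose that no taut foliation on $W$ has torsion Euler class and invariant $\theta_0$. Then $\cR(W,\theta_0)$ is open and closed in the space of triples on $M$.
\end{proposition}

\begin{proof}
Openness follows from Lemma~\ref{lem:open}. For closedness, let $\tau_i\in\cR(W,\theta_0)$ converge to $\tau$. The base foliations $\cG_i$ are not taut. In particular they have no spherical leaf, since they would otherwise be fibrations over the circle by Reeb stability. So Lemma~\ref{lem:ruled} applies to each $\tau_i$.

\smallskip
\emph{Step 1: $\tau$ is admissible.} Let $u$ be a sphere of $\tau$, and let $\wt u$ be a lift to the universal cover of its leaf. The smooth maps $\Phi_{\cF_i}(\wt u,0)$ from Lemma~\ref{lem:chart} lie in leaves of $\cF_i$ and converge to $u$. For large $i$, they have positive $\omega_i$-area and the same Chern number as $u$. Lemma~\ref{lem:ruled} gives $c_1(u)\geq2$.

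If a leaf of $\cF$ had compact universal cover $\wt L$, we could take $K=\wt L$ in Lemma~\ref{lem:chart}. Then $\wt L$ would cover a leaf of $\cF_i$, which again contradicts Lemma~\ref{lem:ruled}.

\smallskip
\emph{Step 2: there are spheres of bounded energy.} Let $B_i$ be a leaf of $\cG_i$ that meets no closed transversal. It is a torus, and its preimage $L_i$ is a closed leaf of $\cF_i$ that meets no closed transversal either.

Let $Z$ be a vector field transverse to $\cF$, with flow $\varphi^t$. For large $i$, it is uniformly transverse to $\cF_i$. An orbit of $Z$ meets $L_i$ at most once. Indeed, an orbit segment with both ends on $L_i$, closed up by a path in $L_i$, could be tilted into a closed transversal through $L_i$. The map
\[
L_i\times[0,1]\to M,\qquad (x,t)\mapsto\varphi^t(x),
\]
is thus injective. Its Jacobian is bounded from below independently of $i$, so the volumes of the $L_i$ are bounded. By Lemma~\ref{lem:energy}, the fibers contained in the $L_i$ have bounded energy.

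\smallskip
\emph{Step 3: conclusion.} By Corollary~\ref{cor:limit}, $\tau$ has a square-zero sphere. By Proposition~\ref{prop:spread}, it is ruled, say with base $(W',\cG')$. For large $i$, Lemma~\ref{lem:open} gives a ruling of $\tau_i$ with base $W'$ and with base plane field homotopic to $T\cG'$. The ruling of $\tau_i$ is unique by Lemma~\ref{lem:ruled}. Hence $\tau\in\cR(W,\theta_0)$.
\end{proof}

\begin{remark}
Closedness is a symplectic phenomenon. Take a foliated neighborhood $\S^1\times\D^4$ of a closed transversal, with coordinate $z$ on $\S^1$ and radius $r$ on $\D^4$. Let $\rho(r)\geq0$ be a bump function with maximum $1$, supported in $0<r<1$. The forms $(1-s\rho)\,dz+s\rho\,dr$, for $s\in[0,1]$, define a path of smooth foliations. For $s<1$ they are isotopic to the original one. For $s=1$ there is a leaf $\S^1\times\S^3$, which is not an $\S^2$-bundle over a surface.
\end{remark}

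\subsection{Proof of Theorem~\ref{thm:main}}

Let $\xi_0$ be a plane field on $W$ that is trivial as a bundle. By modifying it inside a fixed ball $B$, we obtain plane fields $\xi_k$ with zero Euler class and with invariants
\[
\theta_k=\theta(\xi_k)=\theta(\xi_0)+4k .
\]
By the theorem of Kronheimer and Mrowka, there is a $k_0$ such that, for all $k\geq k_0$, the number $\theta_k$ is positive and satisfies the hypothesis of Proposition~\ref{prop:clopen}. We consider only these $k$.

Let $\cG_k$ be a foliation homotopic to $\xi_k$, as given by Theorem~\ref{thm:EB}. Set $\cF_k=\cG_k\times\S^2$, and let $\omega_k$ be the sum of a leafwise area form on $\cG_k$ and an area form on $\S^2$. With a product almost complex structure, this gives a triple in $\cR(W,\theta_k)$.

\smallskip
(1) Almost contact structures on $M$ are sections of a bundle whose fiber is homotopy equivalent to $SO(5)/U(2)\cong\CP^3$. The almost contact structure of $(\cF_k,\omega_k)$ is homotopic to $\xi_k\oplus T\S^2$, and all of these agree outside $B\times\S^2$. Relative to the complement of $B\times\S^2$, the manifold $M$ has one cell of dimension~$3$ and one of dimension~$5$. Since $\pi_3(\CP^3)=\pi_5(\CP^3)=0$, the sections are homotopic.

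\smallskip
(2) The projection from the space of triples to $\SF(M)$ has connected fibers. It also has a continuous section, given by polar decomposition with respect to the fixed metric. An open and closed set of triples is thus the full preimage of an open and closed subset of $\SF(M)$. By Proposition~\ref{prop:clopen}, every triple lying over the component of $(\cF_k,\omega_k)$ belongs to $\cR(W,\theta_k)$.

Suppose that a diffeomorphism of $M$, possibly the identity, carries $(\cF_k,\omega_k)$ into the component of $(\cF_l,\omega_l)$. The image of the product triple is ruled, with invariant $\pm\theta_k$; the sign depends on whether the diffeomorphism preserves the orientation. This triple also lies in $\cR(W,\theta_l)$, and its ruling is unique by Lemma~\ref{lem:ruled}. Hence $\theta_l=\pm\theta_k$. Both numbers are positive, so $k=l$.

\smallskip
(3) The base foliation of any triple in $\cR(W,\theta_k)$ is not taut, so it has a torus leaf that meets no closed transversal. The preimage of this torus is a closed leaf that meets no closed transversal either. \qed

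\section{Examples with the same underlying foliation}

In this section $M=\S^1\times X$, where $X$ is a closed simply connected manifold of dimension $2n\geq4$ with $b_2(X)=1$. By Reeb stability, a foliation of $M$ with a closed simply connected leaf is a fibration over the circle. We call such foliations \defin{fibered}. Their leaves are homotopy equivalent to the universal cover $\R\times X$ of $M$. In particular, a fixed generator $h$ of $H^2(M;\R)$ restricts to a generator on every leaf.

\subsection{Fibered foliations stay fibered}

\begin{proposition}\label{prop:fibered}
The fibered symplectic foliations form an open and closed subset of $\SF(M)$.
\end{proposition}

\begin{proof}
Openness follows from Lemma~\ref{lem:chart}, with $K$ a whole leaf. For closedness, let $(\cF_i,\omega_i)$ be fibered and converge to $(\cF,\omega)$. It suffices to find leaves $L_i$ of $\cF_i$ of bounded volume, along a subsequence. Indeed, Lemma~\ref{lem:finite} then gives a closed leaf of $\cF$ with finite fundamental group. So $\cF$ is a fibration over the circle, and its fiber is simply connected because $\pi_1(M)\cong\Z$.

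If $\cF$ is taut, there is a closed $2n$-form on $M$ that is positive on $\cF$ \cite{Sul}. It is uniformly positive on $\cF_i$ for large $i$. All leaves of the $\cF_i$ represent $\pm[X]$, so their volumes are bounded.

If $\cF$ is not taut, it has a closed leaf $C$, because every non-closed leaf meets a closed transversal. Taking preimages of two overlapping arcs under the projection $C\to\S^1$, we find compact domains $K_1,K_2\subset C$ whose interiors cover $C$ and whose components lift to $\R\times X$. Let $\widehat C$ be a component of the preimage of $C$ in $\R\times X$. Choose a compact connected domain $K\subset\widehat C$ that contains a lift of every component of $K_1$ and $K_2$.

As in the proof of Lemma~\ref{lem:chart}, we lift paths in $K$ from a base point to the leaves of $\cF_i$, by sliding along a transverse vector field $Z$. In $\R\times X$, these leaves are the level sets of a function that is strictly monotone along $Z$. The end point of a lifted path therefore depends only on the end point of the path. For large $i$ we obtain maps $\Phi_i\colon K\to L_i$ into a leaf of $\cF_i$, and they converge smoothly to the projection $K\to C$.

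Write $[\omega_i|_{L_i}]=c_i\,h|_{L_i}$. Then
\[
c_i\,h|_K=[\Phi_i^*\omega_i]\longrightarrow[\omega]|_K\quad\text{in }H^2(K;\R).
\]
Suppose that the $c_i$ are unbounded. Then $h|_K=0$, and hence $[\omega]|_K=0$. So the class $[\omega|_C]$ vanishes on $K_1$ and on $K_2$, and its square is zero. This is impossible on a closed symplectic manifold of dimension at least~$4$.

The $c_i$ are therefore bounded. So are the symplectic volumes of the $L_i$, which are proportional to $|c_i|^n$, and hence also their Riemannian volumes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

Let $(X,\omega_X)$ be a smooth cubic of even complex dimension $n\geq4$. It is simply connected with $b_2(X)=1$, by the Lefschetz hyperplane theorem.

Given a fibered symplectic foliation on $M$, rescale the form on each leaf so that all leaves have the volume of $X$. The cohomology class of the form is then locally constant. By Moser's argument, the result is the mapping torus of a symplectomorphism of a leaf. This monodromy is well defined up to conjugation and symplectic isotopy.

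A nearby foliation is carried to the given one by a diffeomorphism close to the identity, by Lemma~\ref{lem:chart}. Another application of Moser's argument shows that the two rescaled structures are isomorphic. Together with Proposition~\ref{prop:fibered}, this shows that the conjugacy class of the monodromy is constant on every connected component of $\SF(M)$ that contains a fibered foliation.

We now use two results on Dehn twists.
\begin{itemize}
\item The cubic $X$ contains two Lagrangian spheres whose Dehn twists $T_1,T_2$ have the following property: the dimension of the Floer cohomology $HF^*(T_1^{2k}T_2^{2k})$ tends to infinity with $k$. This is proved by Tonkonog in the course of proving \cite[Theorem~1.2]{Ton}; see Section~1.6 there.
\item For $n$ even, the Dehn twist has finite order in the compactly supported almost complex mapping class group of $T^*\S^n$, by Keating and Randal-Williams \cite[Corollary~5.3]{KRW}. In other words, some power $T^N$ is joined to the identity by a compactly supported isotopy $f_t$ for which the loop $f_t^*\omega_{\mathrm{can}}$ is contractible among non-degenerate forms, relative to infinity.
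\end{itemize}

Let $k$ be a multiple of $N$, and set $\phi_k=T_1^{2k}T_2^{2k}$. Transplant the isotopy of the second result to Weinstein neighborhoods of the two spheres, and concatenate. This gives an isotopy $g_t$ from the identity to $\phi_k$, stationary near $t=0$ and $t=1$, such that the loop $g_t^*\omega_X$ is contractible among non-degenerate forms on $X$.

Let $\omega_k$ be the leafwise form that equals $g_t^*\omega_X$ on $\{t\}\times X$. It is leafwise symplectic, and it is homotopic to the constant form $\omega_X$ through leafwise non-degenerate forms. With a suitable convention for the direction of the circle, its monodromy is $\phi_k$.

Since $X$ is simply connected, the dimension of $HF^*$ is invariant under conjugation and symplectic isotopy. It takes infinitely many values on the $\phi_k$. The $\omega_k$ therefore represent infinitely many connected components of $\SF(M)$. \qed

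\end{document}
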